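# Five minimal tori in three-spheres of positive Ricci curvature, without surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chu and Li that every Riemannian three-sphere of positive Ricci curvature contains at least five embedded minimal tori. We deform a single family of smooth tori by isotopies. Short essential loops are kept short instead of being pinched, and a linking argument shows that the tori having such a loop can be discarded in the Lusternik–Schnirelmann count.

## 1. Introduction

White conjectured that every Riemannian three-sphere contains five embedded minimal tori. He found one when the Ricci curvature is positive, and five when the metric is nearly round [W1, W2]. In positive Ricci curvature, X. Li and Z. Wang found four, and nine for bumpy metrics [LW]. Chu and Y. Li [CL] proved the following.

**Theorem.** *Every smooth Riemannian three-sphere of positive Ricci curvature contains at least five embedded minimal tori.*

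The main difficulty is that tori can degenerate to minimal spheres. Chu and Li extend Simon–Smith theory to singular surfaces, pinch necks continuously in families, repeat the min-max construction on changing parameter spaces, and glue the results. They also use genus bounds, the multiplicity one theorem, the boundary extension of the canonical family of [MN1], and the Almgren–Pitts widths of the round sphere. The later, more general method of Chu, Li and Wang [CLW] also rests on singular surfaces and pinching.

**What is new.** The proof below uses none of these constructions or theorems. Call a torus *thin* if it contains an essential loop of small diameter. We make three observations.

1. Over the thin tori, a natural rank five vector bundle has an explicit nowhere vanishing section. This gives the number five (Proposition 2).
2. Area-decreasing isotopies can be chosen to keep thin tori thin (Lemma 4).
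3. Near a nondegenerate minimal sphere, one push in the unstable directions makes every relevant torus either thin or smaller by a definite amount (Proposition 8).

From min-max theory we quote only local results, all of which also underlie [CL]. The instance of multiplicity one that we need is proved directly in Lemma 6.

Several ideas come from [CL]: using nine parameters, making the minimal spheres nondegenerate in order to apply White's local min-max theorem, and the content of Lemma 3(b),(c). The selection of annuli in Lemma 4 is due to Pitts [P], in the form given in [DR]. The perturbation in Lemma 6 follows Zhou [Z] and Wang–Zhou [WZ]. No result of [CL], [CLW] or [LW] is assumed.

## 2. Conventions and quoted results

Let $g$ be a metric of positive Ricci curvature on $S^3\subset\mathbb R^4$. Area $|\Sigma|$, volume and mean curvature refer to $g$. Distances, balls and annuli in $S^3$ refer to the round metric. Closed minimal surfaces are taken to be embedded. They are connected by Frankel's theorem, and two distinct ones meet in a nowhere dense subset of each. A *side* of a closed connected surface is a component of its complement.

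As in [WZ], a *pair* $\xi=(V,\Omega)$ is a limit of $(\partial\Omega_j,\Omega_j)$, in the varifold and $L^1$ senses, for sets $\Omega_j$ of finite perimeter. A smooth surface with a side is a pair. Write $\|\xi\|$ for the mass of $V$. Pairs form a metric space in which the sets $\{\|\xi\|\le\Lambda\}$ are compact, and the perimeter measure of $\Omega$ is at most the mass measure of $V$. For a smooth function $h$ put
$$\mathcal A^h(\xi)=\|\xi\|-\int_\Omega h .$$

We call $\xi$ *$h$-regular* in an open set $U$ if it is a stable, strongly $\mathcal A^h$-stationary $C^{1,1}$ $h$-boundary there [WZ, §1]. This means three things.

- $\xi$ is stationary and stable for $\mathcal A^h$ under flows supported in $U$.
- Locally in $U$, $V$ is a sum of $C^{1,1}$ graphs $u^1\le\dots\le u^m$, across which $\Omega$ and its complement alternate.
- Moving the top sheet up, or the bottom sheet down, does not decrease $\mathcal A^h$ to first order.

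Let $H$ denote the first variation of area in the upward direction. The last condition reads
$$H_{\rm top}\ge e_+h,\qquad -H_{\rm bottom}\ge e_-h. \tag{1}$$
Here $e_+$ (respectively $e_-$) is $-1$ if the region above (respectively below) the sheets lies in $\Omega$, and $+1$ otherwise. Thus $e_+e_-=(-1)^m$.

Besides textbook facts, we use the following results.

**(A) Regularity of almost minimizers** ([WZ, Theorem 4.7], based on [SS], in contrapositive form). Suppose $\xi$ is not $h$-regular in $U$. Then there is $\varepsilon>0$ with this property. For every smooth torus with a side within distance $\varepsilon$ of $\xi$, and every $\theta>0$, some isotopy supported in $U$ lowers $\mathcal A^h$ by at least $\varepsilon$ and never takes it more than $\theta$ above its initial value.

**(B) Stable compactness** [WZ, Proposition 1.24]. Suppose $h_j\to0$ smoothly, $\xi_j$ is $h_j$-regular in $U$, and $\xi_j\to(V,\Omega)$. Then in $U$ the varifold $V$ is a smooth embedded stable minimal surface with integer multiplicities, and the sheets of $\xi_j$ converge to it locally in $C^1$.

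**(C) Removable singularities** ([CD, §6], [MPR]). A stationary integral varifold that is a smooth embedded stable minimal surface in a punctured ball is smooth across the puncture.

**(D) Choi–Schoen compactness** ([CS]; see [W1, W2] for varying metrics). If $g_j\to g$ smoothly, a sequence of $g_j$-minimal spheres or tori has a subsequence converging smoothly, with multiplicity one, to a $g$-minimal sphere or torus.

**(E) Bumpy metrics** [W2]. Metrics whose closed minimal surfaces are all nondegenerate are dense in the smooth topology.

**(F) Local min-max** ([W3], [MN2, Theorem 6.1]). Let $S$ be a nondegenerate minimal surface of index $k$. There is a smooth family of diffeomorphisms $\psi_v$, $v\in\overline B{}^k$, with $\psi_0=\mathrm{id}$, such that $v\mapsto|\psi_vS|$ has negative definite Hessian. Every $\Omega$ sufficiently $L^1$-close to a side of $S$ satisfies
$$\max_v\operatorname{Per}(\psi_v\Omega)\ge|S|,$$
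with equality only if some $\psi_v\Omega$ is a side of $S$.

## 3. Thin tori and the number five

Let $\mathcal T$ be the space of smooth unknotted tori in $S^3$, with the smooth topology. A *family* is a continuous map into $\mathcal T$. A loop in $\Sigma\in\mathcal T$ is *essential* if it is nonzero in $H_1(\Sigma;\mathbb Z)$. Let $w(\Sigma)$ be the infimum of the diameters of essential loops. The function $w$ is continuous. We call $\Sigma$ *$\delta$-thin* if $w(\Sigma)<\delta$, and *thin* if it is $\frac14$-thin.

A *marking* of $\Sigma$ is a side $\Omega$ together with a generator of $H_1(\Omega;\mathbb Z)\cong\mathbb Z$. Markings form a fourfold cover of $\mathcal T$. A set or family of tori is *markable* if it admits a continuous choice of markings. This property of families is invariant under homotopy.

A marked Clifford torus corresponds to the oriented plane in $\mathbb R^4$ containing the core circle of its chosen side. Oriented planes form $S^2\times S^2\subset\Lambda^2_+\oplus\Lambda^2_-$. Reversing orientation acts by $(-1,-1)$, and taking the orthogonal complement acts by $(1,-1)$. So the space of Clifford tori is $\mathcal C=\mathbb{RP}^2\times\mathbb{RP}^2$, and the marking cover of $\mathcal C$ is its universal cover.

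Let $Y$ be the five-dimensional disc bundle over $\mathcal C$ given by
$$Y=\bigl(G_2(\mathbb R^4)\times\overline B{}^4\times[-1,1]\bigr)\big/\,(P,v,t)\sim(P^\perp,v,-t).$$
For $|t|<1$ and $|v|<1$ consider the product torus and the conformal map
$$T_{P,t}=\{x\in S^3:|x_P|^2-|x_{P^\perp}|^2=t\},\qquad F_v(x)=\frac{1-|v|^2}{|x-v|^2}(x-v)-v .$$
For $0<\lambda<1$ define a family on $Y$ by $\Phi^\lambda(P,v,t)=F_{\lambda v}(T_{P,\lambda t})$.

**Lemma 1.** *The areas of the members of $\Phi^\lambda$ are bounded independently of $\lambda$, and $\max_{\partial Y}w\circ\Phi^\lambda\to0$ as $\lambda\to1$.*

*Proof.* A circle not contained in $T_{P,t}$ meets it in at most four points, and $F_v$ preserves circles. Crofton's formula therefore bounds the round area of $F_v(T_{P,t})$ by $8\pi$.

By symmetry assume $|v_P|\ge|v|/\sqrt2$. The torus $T_{P,t}$ contains an essential circle on which $x_P$ is constant and $x_P\cdot v_P\le0$. On this circle $|x-v|\ge|v|/\sqrt2$. Since $|F_v(x)+v|=(1-|v|^2)/|x-v|$, its image shrinks to a point as $|v|\to1$, uniformly in $t$. If $|v|$ stays away from $1$, then $F_v$ is uniformly Lipschitz, and $w(T_{P,t})\to0$ as $|t|\to1$. ∎

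**Proposition 2.** *Let $\Phi:Y\to\mathcal T$ be homotopic to some $\Phi^\lambda$ through families that are thin on $\partial Y$. Let $O_1,\dots,O_k\subset Y$ be open sets on each of which $\Phi$ is markable. If $\Phi$ is thin outside their union, then $k\ge5$.*

*Proof.* For a side $\Omega$ of $\Sigma$, let $r_\Omega(p)$ be the infimum of the radii $r$ for which $B_r(p)\cap\overline\Omega$ contains a loop that is nonzero in $H_1(\overline\Omega)$. The function $f_\Omega=\max(\frac14-r_\Omega,0)$ is jointly continuous in $\Omega$ and $p$. With $\Omega'$ the other side, and using round volume, set
$$s_0=\int f_\Omega-\int f_{\Omega'}\in\mathbb R,\qquad s_1=\iint(p+q)\,f_\Omega(p)f_{\Omega'}(q)\,dp\,dq\in\mathbb R^4 .$$
Exchanging the sides reverses $s_0$ and fixes $s_1$. So $s=(s_1,s_0)$ is a section of a rank five vector bundle over $\mathcal T$.

*The section does not vanish at a thin torus.* Since $H_1(\Sigma)\cong H_1(\overline\Omega)\oplus H_1(\overline{\Omega'})$, one of $f_\Omega,f_{\Omega'}$ is not identically zero. If $s_0=0$, neither is. By Alexander duality, homologically nontrivial loops in $\Omega$ and in $\Omega'$ have nonzero linking number, so they cannot lie in disjoint balls. Thus $f_\Omega(p)f_{\Omega'}(q)>0$ implies $\operatorname{dist}(p,q)<\frac12$. All points where either function is positive therefore lie in one open hemisphere, and $s_1\ne0$.

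Let $O_0\supset\partial Y$ be the open set on which $\Phi$ is thin. The section $\Phi^*s$ has a relative Euler class in $H^5(Y,O_0;\mathbb Z_2)$. Its image $u\in H^5(Y,\partial Y;\mathbb Z_2)$ is the same for $\Phi$ as for $\Phi^\lambda$.

*The class $u$ is the Thom class.* On a fibre $\overline B{}^4\times[-1,1]$, choose for $\Phi^\lambda$ the sides
$$\Omega=F_{\lambda v}\{|x_P|^2-|x_{P^\perp}|^2<\lambda t\}.$$
Since $F_{-v}(-x)=-F_v(x)$, the map $s$ intertwines $(v,t)\mapsto(-v,t)$ with $(s_1,s_0)\mapsto(-s_1,s_0)$.

At $(v,t)=(0,-1)$, the side $\Omega$ is a tube about a great circle, and its nontrivial loops have diameter at least $\sqrt2$. So $f_\Omega=0$, and thinness gives $s_0<0$. Likewise $s_0>0$ at $(0,1)$.

We can therefore extend the boundary values of $s$ equivariantly so that the extension is the identity near the origin and has no other zero on the axis $v=0$. Off the axis the involution is free, so we can also make the extension transverse to zero. Its other zeros then come in pairs. Hence $u$ is nonzero on the fibre, as claimed.

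Let $\alpha,\beta\in H^1(Y;\mathbb Z_2)$ come from the generators of the two factors of $\mathcal C$. By the Thom isomorphism, $u\alpha^2\beta^2\ne0$. For $i\ge1$ the projection $O_i\to\mathcal C$ lifts to $S^2\times S^2$, so $\alpha$ and $\beta$ come from $H^1(Y,O_i;\mathbb Z_2)$. If $k\le4$, then $u\alpha^2\beta^2$ comes from $H^9(Y,O_0\cup\dots\cup O_k;\mathbb Z_2)=0$, a contradiction. ∎

## 4. Tori near a smooth surface

**Lemma 3.** *Let $\Gamma$ be a smooth closed connected surface with a side $G$.*

(a) *If $\Sigma_j\in\mathcal T$ and $(\Sigma_j,\Omega_j)\to(\Gamma,G)$ as pairs, then $\Gamma$ has genus at most one.*

(b) *If $\Gamma$ is a torus, the set of tori in $\mathcal T$ that are sufficiently close to $(\Gamma,G)$, for some choice of side, is markable.*

(c) *If $\Gamma$ is a sphere, every sequence as in* (a) *satisfies $w(\Sigma_j)\to0$.*

*Proof.* Take a sequence as in (a). Let $\ell$ be a smooth arc with endpoints off $\Gamma$, meeting $\Gamma$ transversally in $k\in\{0,1\}$ points. Let $\rho\in SO(4)$ be random, with a smooth density supported very near the identity.

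By $L^1$ convergence, with probability tending to one each endpoint of $\rho\ell$ lies in $\Omega_j$ exactly when it lies in $G$. In that event $\#(\rho\ell\cap\Sigma_j)\ge k$. By Poincaré's formula of integral geometry, the expectation of $\#(\rho\ell\cap\Sigma_j)$ is the integral over $\Sigma_j$ of a fixed continuous function of the point and tangent plane. By varifold convergence it tends to $k$. Hence, with probability tending to one, the endpoints lie on the correct sides and $\#(\rho\ell\cap\Sigma_j)=k$. This holds simultaneously for any finite set of such arcs.

(a), (b). By Alexander duality there are loops $a_i\subset G$ and $b_i\subset S^3\setminus\overline G$, for $1\le i\le\operatorname{genus}\Gamma$, whose linking matrix is the identity. For every $(\Sigma,\Omega)$ near $(\Gamma,G)$, some small rotation $\rho$ carries all $a_i$ into $\Omega$ and all $b_i$ into the other side. Thus $\operatorname{genus}\Gamma\le\operatorname{rank}H_1(\Omega)=1$.

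If $\Gamma$ is a torus, then $\operatorname{lk}(\rho a_1,\rho'b_1)=1$ for all small rotations $\rho,\rho'$. So every $\rho a_1$ contained in $\Omega$ represents the same generator of $H_1(\Omega)$. This marking is continuous, because $\rho a_1\subset\Omega$ is an open condition.

(c). After a diffeomorphism, $\Gamma$ is an equator. Take an arbitrarily fine geodesic triangulation of $S^3$ with no vertex on $\Gamma$. For large $j$ we can rotate it slightly so that $\Sigma_j$ is transverse to all simplices and meets each edge as often as $\Gamma$ does. Each triangle then meets $\Sigma_j$ in some interior circles and at most one arc. In each tetrahedron the arcs form at most one closed polygon, in the same pattern as for $\Gamma$.

Suppose no tetrahedron contains an essential loop of $\Sigma_j$. Then all the circles separate $\Sigma_j$. Cut along them and cap off abstractly with discs. This preserves the total genus.

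Each component of the intersection of $\Sigma_j$ with a tetrahedron has genus zero. After capping it is therefore a sphere, or a disc bounded by the polygon. These discs fit together as those of $\Gamma$ do, and form a sphere. So $\Sigma_j$ has genus zero, a contradiction. ∎

## 5. Deformations that keep thin tori thin

We say that families can be *tamely* deformed to have some property if the following holds. For every $\delta>0$ there is $\delta'\in(0,\delta]$ such that every family has a homotopy with that property, during which all initially $\delta'$-thin members stay $\delta$-thin. Finitely many tame deformations can be composed, by choosing the constants in reverse order.

Fix a Riemannian metric on $Y$. There is an integer $n$ such that, for every small $r$, finitely many $r$-balls $B_i$ cover $Y$ and each doubled ball $2B_i$ meets at most $n$ of the doubled balls. Call two indices *neighbours* if their doubled balls meet. Every index is its own neighbour.

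Fix $R\in(0,1)$. A *string* is a set of $2n+1$ concentric open annuli $A(p;s_i,r_i)$ with $r_1\le R$ and $4r_{i+1}\le s_i<r_i$. The spacing implies:

$(*)$ *A set of diameter at most $2r$ meets at most one annulus of outer radius at least $r$ in any string.*

A pair is *$h$-critical* if it is $\mathcal A^h$-stationary in $S^3$ and is $h$-regular in at least one annulus of every string.

**Lemma 4.** *Let $\mathcal K$ be a compact set of pairs, none of them $h$-critical. There is $\varepsilon>0$ such that, for every $\theta>0$, families on a compact set $X\subset Y$ with continuously chosen sides can be tamely deformed so that:*

1. *$\mathcal A^h$ never exceeds its initial value by more than $\theta$;*
2. *at the end, $\mathcal A^h$ has dropped by at least $\varepsilon$ for every member initially in $\mathcal K$;*
3. *each side changes by a set of volume at most $CR^3$, where $C$ depends only on $g$ and $n$.*

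*If $h=0$ and $\mathcal K$ is invariant under exchanging sides, no choice of sides is needed.*

*Proof.* Each stationary pair in $\mathcal K$ fails to be $h$-regular in every annulus of some string. By (A) and compactness, there are finitely many strings, a number $\varepsilon_1>0$, and a closed neighbourhood $\mathcal N$ of these stationary pairs with the following property. For every torus in $\mathcal N$ there is one of these strings in each of whose annuli an isotopy lowers $\mathcal A^h$ by $3\varepsilon_1$, with an arbitrarily small rise on the way.

*Step 1: pulling tight.* Choose an open neighbourhood $\mathcal N'$ of the stationary pairs of $\mathcal K$ whose closure lies in the interior of $\mathcal N$. Choose finitely many vector fields $Z_a$ so that the vector $D(\xi)$ of first variations of $\mathcal A^h$ along them is nonzero on the compact set $\mathcal K\setminus\mathcal N'$. Let $\chi$ be a cutoff function of the mass, equal to $1$ on $\mathcal K$.

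Flow each $\xi$ along $-\chi(\xi)\sum_aD_a(\xi)Z_a$ for a fixed short time. By Taylor's formula $\mathcal A^h$ does not increase, and it drops by some $\varepsilon_2>0$ on $\mathcal K\setminus\mathcal N'$. If the time is short enough, then $\mathcal K\cap\mathcal N'$ is carried into $\mathcal N$, the function $w$ at most doubles, and sides change by volume at most $R^3$.

Put $\varepsilon=\min(\varepsilon_1,\varepsilon_2/2)$. We may assume that $\theta\le\varepsilon$ and that $\delta$ is smaller than all outer radii in our strings. Put $\delta'=\delta/4$, and let $\Phi$ be the family after Step 1. It remains to lower $\mathcal A^h$ by $\varepsilon_1$ on $X'=\Phi^{-1}(\mathcal N)$, with a rise of at most $\theta$ everywhere, while keeping the members over $X''=\{w\circ\Phi\le\delta/2\}$ $\delta$-thin.

*Step 2: local isotopies.* Since $X'$ and $X''$ are compact, we can take the balls $B_i$ so small that the following choices are possible.

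- If $B_i$ meets $X'$, assign to $i$ one of our strings and an isotopy in each of its annuli. For all members over $2B_i\cap X$, each isotopy lowers $\mathcal A^h$ by $2\varepsilon_1$, with a rise of at most $\theta/n$.
- If $B_i$ meets $X''$, assign to $i$ a *protected* ball of radius $\delta$ in $S^3$. Every member over $2B_i\cap X$ has an essential loop of diameter less than $\delta$ in this ball.

From the string of each index, delete the annuli that meet the protected ball of a neighbour. Then repeat the following operation. Among the remaining annuli of all indices not yet served, select one of least outer radius and give it to its index. Delete the annuli that meet it from the strings of the unserved neighbours.

By $(*)$, a string loses at most $n$ annuli to protected balls and at most $n$ to selected annuli. So every index with a string is served. The annuli selected for distinct neighbours are disjoint, and each avoids the protected balls of all neighbours.

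Let $\phi^i_t$ be the isotopy in the annulus selected for $i$. Let $\chi_i$ be a cutoff supported in $2B_i$ and equal to $1$ on $B_i$. Apply to $\Phi(y)$ the composition of the maps $\phi^i_{t\chi_i(y)}$.

At most $n$ factors are nontrivial. They have disjoint supports, so their effects on $\mathcal A^h$ add. This gives (1) and (3). For $y\in X'$ at least one factor runs to completion, which gives (2). For $y\in X''$ all factors fix the protected ball of an index $i$ with $y\in B_i$, so the member stays $\delta$-thin.

In the symmetric case with $h=0$, all these choices can be made independently of sides. ∎

## 6. Limits of critical pairs

**Lemma 5.** *Suppose $h_j\to0$ smoothly, $\xi_j$ is $h_j$-critical, and $\xi_j\to(V,\Omega)$ with $V\ne0$. Then $V=m\Gamma$ for a closed minimal surface $\Gamma$ that is stable in some annulus of every string. Along a subsequence, the sheets converge locally in $C^1$ away from a finite set $Z$. If $m=1$, then $\Omega$ is a side of $\Gamma$.*

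*Proof.* Pass to a diagonal subsequence so that, in each ball of a countable base, $\xi_j$ is $h_j$-regular either for all large $j$ or for no large $j$. Call an open set *good* if $\xi_j$ is $h_j$-regular in it for infinitely many $j$.

Every string contains a good annulus. So each point $p$ has a radius $r(p)>0$ such that all annuli $A(p;s,r(p))$ are good. Otherwise we could inductively build a string without a good annulus. Cover $S^3$ by finitely many balls $B_{r(p)}(p)$, and let $Z$ be the set of their centres.

By (B), the sheets converge away from $Z$, and $V$ is smooth and stable in every good set. Since $V$ is stationary, (C) removes the points of $Z$. The support is connected by Frankel's theorem. Finally, $\Omega$ is a union of sides of $\Gamma$, and when $m=1$ the convergence of the single sheet shows that it is exactly one side. ∎

**Lemma 6.** *Suppose $g$ is bumpy, and let $\Lambda>0$. There is a smooth function $h$ such that $m=1$ in Lemma 5 whenever $\|\xi_j\|\le\Lambda$ and $h_j=\tau_jh$ with $\tau_j>0$.*

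*Proof.* On a closed minimal surface $\Gamma$ put $q=|A|^2+\operatorname{Ric}(\nu,\nu)>0$. Call an open set $W\subset\Gamma$ *unstable* if $\int(|\nabla\zeta|^2-q\zeta^2)<0$ for some $\zeta\in C_c^\infty(W)$. Taking $\zeta=1$ shows that $\Gamma$ is unstable. By the logarithmic cutoff trick, an unstable set stays unstable when sufficiently small discs about finitely many points are removed.

In the setting of Lemma 5, let $W\Subset\Gamma\setminus Z$ be connected and unstable. Write $\xi_j$ over $W$ as normal graphs $u^1\le\dots\le u^m$. After passing to a subsequence, the signs $e_\pm$ in (1) do not depend on $j$.

*Claim. If $m$ is odd, or if $e_+h_j\ge0$ on a fixed neighbourhood of $\overline W$, then $u^m=u^1$ on $W$ for large $j$.*

Put $\varphi=u^m-u^1\ge0$. Write the two inequalities (1) in divergence form and add them. For odd $m$ the terms containing $h_j$ sum to $o(1)\varphi$. For even $m$ they are nonnegative. Hence, for compactly supported Lipschitz $\eta\ge0$,
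$$\int(\mathbf a\nabla\varphi+\mathbf b\varphi)\cdot\nabla\eta+(\mathbf b\cdot\nabla\varphi-q_j\varphi)\,\eta\ \ge\ 0 .$$
Up to the $o(1)$ term, the coefficients are averages of second derivatives of the area integrand. So $C^1$ convergence gives $\mathbf a\to\mathrm{Id}$, $\mathbf b\to0$ and $q_j\to q$ uniformly.

By the strong maximum principle, either $\varphi\equiv0$ or $\varphi>0$. In the second case take $\eta=\zeta^2/\varphi$ and complete the square:
$$\int\mathbf a\nabla\zeta\cdot\nabla\zeta+2\zeta\,\mathbf b\cdot\nabla\zeta-q_j\zeta^2\ \ge\ 0 .$$
For large $j$ this contradicts the instability of $W$. The claim follows.

Let $\mathcal M$ be the set of closed minimal surfaces of area at most $\Lambda$ that are stable in some annulus of every string. With either side, each is $0$-critical. Apply Lemma 5 with $h_j=0$ to a sequence in $\mathcal M$. The sheets of an embedded surface are disjoint, so the claim gives $m=1$. By Allard's theorem the convergence is smooth. Thus $\mathcal M$ is compact, and it is finite because $g$ is bumpy.

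On each $\Gamma\in\mathcal M$ choose two points lying on no other member of $\mathcal M$. Take small closed balls $B_\Gamma^+$ and $B_\Gamma^-$ about them, all disjoint and each missing the other members. Take them so small that the complement of the balls in each $\Gamma$ is connected and unstable. Let $h$ be positive inside the balls $B_\Gamma^+$, negative inside the balls $B^-_\Gamma$, and zero elsewhere.

Now let $h_j=\tau_jh$. The limit surface $\Gamma$ belongs to $\mathcal M$. Remove from $\Gamma$ a slight enlargement of the ball where $e_+h<0$, and tiny discs about $Z$. This leaves a connected unstable set $W$ such that $e_+h\ge0$ near $\overline W$ and $e_+h>0$ somewhere on $W$.

By the claim, for large $j$ all sheets over $W$ coincide. Their mean curvature satisfies $e_+h_j\le H\le-e_-h_j$. For even $m$ this says $e_+h_j\le0$, which is false. For odd $m$ it says $H=e_+h_j$, while stationarity says $mH=e_+h_j$. Hence $m=1$. ∎

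## 7. Lowering the area

**Proposition 7.** *Suppose $0<a<b$ and no minimal sphere or torus has area in $[a,b]$. Then families on $Y$ can be tamely deformed so that every member of area at most $b$ ends with area less than $a$.*

*Proof.* By (D), the hypothesis persists when the interval is slightly enlarged and the metric is slightly perturbed. By (E) we may therefore assume that $g$ is bumpy and that the hypothesis holds on $[a-\gamma,b+\gamma]$, where $0<\gamma<a$.

Let $\mathcal K$ be the compact set of pairs that are limits of tori in $\mathcal T$ and have mass in $[a-\gamma,b+\gamma]$. Take $h$ from Lemma 6 with $\Lambda=b+\gamma$. For small $\tau>0$, the set $\mathcal K$ contains no $\tau h$-critical pair. Otherwise Lemmas 5, 6 and 3(a) would give a minimal sphere or torus with area in that interval.

Cover $Y$ by the interiors of contractible compact sets $X_1,\dots,X_p$. Sides can be chosen continuously over each of them. Take cutoffs $\chi_i$ supported in these interiors such that the sets $\{\chi_i=1\}$ cover $Y$. Fix a small $\tau$ with $\kappa:=\tau\|h\|_{L^1}\le\gamma/(3p)$. Let $\varepsilon$ come from Lemma 4 for $\mathcal K$ and $\tau h$, and fix an integer $M$ with $M\varepsilon>b+\gamma+2\kappa$.

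For $i=1,\dots,p$ in turn, apply Lemma 4 on $X_i$ a total of $M$ times, with $\theta=\kappa/M$. Extend the resulting homotopy $\Phi_t$ to $Y$ by using $\Phi_{t\chi_i(y)}(y)$.

Area and $\mathcal A^{\tau h}$ differ by at most $\kappa$. So from the start of any application, area rises by at most $3\kappa$ in the current round, and by at most $\gamma$ altogether. A member of initial area at most $b$ therefore never exceeds $b+\gamma$.

Consider a round with $\chi_i(y)=1$. The member cannot lie in $\mathcal K$ at the start of all $M$ applications, since its area would then become negative. At one of these times its area is thus less than $a-\gamma$. It ends with area less than $a$. ∎

**Proposition 8.** *Suppose $g$ has finitely many minimal spheres and tori, and the spheres are nondegenerate. For each $c>0$ there are $\varepsilon>0$ and an open markable set $\mathcal O\subset\mathcal T$, empty unless $c$ is the area of a minimal torus, with the following property.*

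*For every $\delta>0$ there is $\delta'\in(0,\delta]$ such that every family on $Y$ has a homotopy in which:*

- *initially $\delta'$-thin members stay $\delta$-thin;*
- *every member of area at most $c+\varepsilon$ ends in $\mathcal O$, or $\delta$-thin, or with area less than $c-\varepsilon$.*

*Proof.* Let $\Gamma_1,\dots,\Gamma_l$ be the minimal spheres and tori of area $c$, possibly none, and let $K$ be their union. Put
$$\mathcal U_i(\eta)=\{\xi=(V,\Omega):\ \|\xi\|<c+\eta,\ \operatorname{vol}(\Omega\triangle G)<\eta\text{ for a side }G\text{ of }\Gamma_i\}.$$
By Reshetnyak's theorem, $L^1$ convergence together with convergence of perimeters implies varifold convergence. So as $\eta\to0$, the open set $\mathcal U_i(\eta)$ shrinks to the two pairs $(\Gamma_i,G)$.

Fix $\eta$ so small that the sets $\mathcal U_i(3\eta)$ are disjoint and the following hold.

- If $\Gamma_i$ is a torus, the tori in $\mathcal U_i(3\eta)$ form a markable set, by Lemma 3(b). Let $\mathcal O$ be the union of these sets.
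- If $\Gamma_i$ is a sphere, (F) applies on the closure of $\mathcal U_i(3\eta)$, and the Hessian of $v\mapsto\|\psi_v\xi\|$ is at most $-2\mu<0$ there.

In the second case let $D(\xi)$ be the gradient of this function at $v=0$. It is continuous in $\xi$, and
$$\|\psi_v\xi\|\le\|\xi\|+D(\xi)\cdot v-\mu|v|^2. \tag{2}$$
Fix $R$ so that $CR^3<\eta$ in Lemma 4, and write $\mathcal U=\bigcup_i\mathcal U_i(\eta)$.

*Choice of $\varepsilon$.* There is $r>0$ such that a $0$-critical pair lies in $\mathcal U$ whenever its mass is within $r$ of $c$ and its mass outside the $r$-neighbourhood of $K$ is at most $r$. Otherwise Lemma 5 gives a limit $m\Gamma$ outside $\mathcal U$, of mass $c$ and supported in $K$. But then $\Gamma$ is some $\Gamma_i$, so $m=1$ and the limit lies in $\mathcal U$.

Fix $b>c$ such that no minimal sphere or torus has area in $(c,b]$. Let $f:S^3\to[0,1]$ be smooth, zero near $K$, and equal to $1$ outside the $r$-neighbourhood of $K$.

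For small $\sigma\in(0,1)$, the metric $g'=(1+\sigma f)g$ has positive Ricci curvature and no minimal sphere or torus with area in $(c,b]$. Indeed, by (D) such surfaces would subconverge to some $\Gamma_i$ as $\sigma\to0$. They would then lie where $g'=g$, contradicting the choice of $b$. Fix such a $\sigma$ with $(1+\sigma)c<b$.

Put $\varepsilon_1=\sigma r/2$. By the choice of $r$, the compact set
$$\mathcal K=\Bigl\{\xi\notin\mathcal U:\ \|\xi\|\ge c-\varepsilon_1,\ \int(1+\sigma f)\,dV\le c+\varepsilon_1\Bigr\}$$
contains no $0$-critical pair for $g$. Let $\varepsilon_2$ be the drop that Lemma 4 gives for $\mathcal K$ and $h=0$. Choose $\varepsilon>0$ with
$$3\varepsilon\le\min(\varepsilon_1,\varepsilon_2,\mu,\eta),\qquad(1+\sigma)(c+\varepsilon)\le b .$$

*Choice of $\theta$.* Suppose $\Gamma_i$ is a sphere, and $\xi=(V,\Omega)$ in the closure of $\mathcal U_i(3\eta)$ has $\|\xi\|\le c$ and $D(\xi)=0$. By (2), $\operatorname{Per}(\psi_v\Omega)\le c-\mu|v|^2$ for all $v$. So equality holds in (F), and it can only occur at $v=0$. Thus $\Omega$ is a side of $\Gamma_i$, and $\xi=(\Gamma_i,\Omega)$.

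Now let $\delta$ be given, and let $L$ be a Lipschitz constant for all the maps $\psi_v$. By the previous paragraph, compactness and Lemma 3(c), there is $\theta\in(0,\varepsilon)$ such that, for every sphere $\Gamma_i$ and every torus $\Sigma$ in $\mathcal U_i(3\eta)$,
$$|\Sigma|<c+2\theta\ \text{ and }\ |D(\Sigma)|<\theta\quad\Longrightarrow\quad w(\Sigma)<\delta/L. \tag{3}$$

*The homotopy.* We compose three tame deformations, and follow a member of area at most $c+\varepsilon$.

First apply Proposition 7 to the metric $g'$ and the interval $[c+\theta,b]$. The member now has $g'$-area less than $c+\theta$. So it has area less than $c-\varepsilon_1$, or lies in $\mathcal K$, or lies in $\mathcal U$.

Next apply Lemma 4 to $g$ and $\mathcal K$, with $h=0$ and rise at most $\theta$. In the first two cases the area is now less than $c-\varepsilon$. In the third case the member lies in some $\mathcal U_i(2\eta)$ and has area less than $c+2\theta$. If $\Gamma_i$ is a torus, the member lies in $\mathcal O$.

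Finally, for each sphere $\Gamma_i$ take a continuous cutoff $\chi$, independent of sides, supported in $\mathcal U_i(3\eta)$ and equal to $1$ on $\mathcal U_i(2\eta)$. Move each $\Sigma$ along $\psi_{tv}\Sigma$, $0\le t\le1$, where
$$v=-\chi(\Sigma)\,\frac{D(\Sigma)}{\max(|D(\Sigma)|,\theta)} .$$
This fixes $\mathcal O$, and by (2) it does not increase area. Suppose our member lies in $\mathcal U_i(2\eta)$. If $|D|\ge\theta$, then $|v|=1$, and its final area is less than $c+2\theta-\mu<c-\varepsilon$. If $|D|<\theta$, it ends $\delta$-thin by (3). ∎

## 8. Proof of the theorem

We may assume that $g$ has finitely many minimal tori. Let $K$ be their union.

*Making the spheres nondegenerate.* Let $S$ be a minimal sphere with Jacobi operator $J$. Under a normal variation $u$ and a conformal change $e^{2f}g$, its mean curvature has linearization $Ju+2\partial_\nu f$. By unique continuation, no nonzero Jacobi field vanishes on $S\setminus K$. So the linearization is surjective when $f$ ranges over a suitable finite-dimensional space $E\subset C_c^\infty(S^3\setminus K)$. By (D), one such space works for all minimal spheres.

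By (D) and the implicit function theorem, the set of $(f,S)$ with $f\in E$ small and $S$ a minimal sphere of $e^{2f}g$ is a manifold of dimension $\dim E$. By Sard's theorem, its projection to $E$ has arbitrarily small regular values $f$. For such $f$ all minimal spheres are nondegenerate, and hence finite in number.

For small $f$, (D) also places every minimal torus of $e^{2f}g$ in a neighbourhood of $K$ on which all functions in $E$ vanish. So the minimal tori are unchanged. Replace $g$ by $e^{2f}g$. Proposition 8 now applies.

*The count.* Let $\Lambda$ be the area bound of Lemma 1. By Loewner's systolic inequality, there is $a\in(0,\Lambda)$ such that every torus of area less than $a$ is thin.

Cover $[a,\Lambda]$ by the intervals $(c-\varepsilon,c+\varepsilon)$ of Proposition 8. A minimal finite subcover, ordered from right to left, has distinct centres $c_1,\dots,c_M$ with
$$\Lambda<c_1+\varepsilon_1,\qquad c_i-\varepsilon_i<c_{i+1}+\varepsilon_{i+1},\qquad c_M-\varepsilon_M<a .$$
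Let $\mathcal O_i$ be the corresponding markable sets. Put $\delta_M=\frac14$, and let $\delta_{i-1}$ be the number $\delta'$ that Proposition 8 gives for $c_i$ and $\delta_i$.

By Lemma 1, choose $\Phi_0=\Phi^\lambda$ to be $\delta_0$-thin on $\partial Y$. Apply Proposition 8 at $c_1,\dots,c_M$ in turn to obtain $\Phi_1,\dots,\Phi_M$. All these homotopies are thin on $\partial Y$.

Put $O_i=\Phi_i^{-1}(\mathcal O_i)$. By induction, if $y\notin O_1\cup\dots\cup O_i$, then $\Phi_i(y)$ is $\delta_i$-thin or has area less than $c_i-\varepsilon_i$. Hence $\Phi_M$ is thin outside $O_1\cup\dots\cup O_M$. It is markable on each $O_i$, because it is homotopic to $\Phi_i$.

By Proposition 2, at least five of the sets $O_i$ are nonempty. So at least five of the distinct numbers $c_i$ are areas of embedded minimal tori. ∎
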